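# New bounds for sums, differences and dilates

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $p^*$ be the least exponent such that $|A+A|\le K|A|$ implies $|A+2\cdot A|\le K^{p^*}|A|$ for finite sets of integers. It was known that $2\le p^*\le 2.95$. We prove that $2.2938\le p^*\le 20/7$. The lower bound answers a question of Cutler, Pebody and Sarkar in the negative. We also construct $N$-element sets with $N^2-N^{2-c}$ differences and at most $N^{1.7123}$ sums. The previous exponent was $1.7354$, under a weaker requirement on the differences.

## 1. Introduction

Write $A+2\cdot A=\{a+2b:a,b\in A\}$. All sets are finite and nonempty, and logarithms are natural.

### Previous results

**Dilates.** If $|A+A|\le K|A|$, Plünnecke's inequality gives $|A+2\cdot A|\le K^3|A|$. Bukh [1] asked whether the exponent 3 can be lowered. Let $p^*$ be the optimal exponent for sets of integers.

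Hanson and Petridis [3] proved $p^*\le2.95$. Cutler, Pebody and Sarkar [2, Section 3] proved $p^*\ge2$. They asked whether
$$|A|\,|A+2\cdot A|\le|A+A|^2 \tag{1}$$
always holds, that is, whether $p^*=2$.

**Many differences and few sums.** Ruzsa [12] showed that there is $c>0$ such that, for all large $N$, some $N$-element set has at least $N^2-N^{2-c}$ differences and at most $N^{2-c}$ sums. Cutler, Pebody and Sarkar [2, Corollary 7] applied his method to the simplices of Hennecart, Robert and Yudin [4]. For every $\varepsilon>0$ they obtained a set with
$$|A-A|\ge|A|^{2-\varepsilon},\qquad |A+A|\le|A|^{1.7354+\varepsilon}.$$
Ruzsa's inequality $|A|\,|A-A|\le|A+A|^2$ shows that $1.7354$ cannot be replaced by anything below $3/2$.

To my knowledge, these are the best previous bounds for both problems. More recently, Lin and Li [9] showed that the exponent in $|A+A|/|A|\le(|A-A|/|A|)^2$ is optimal. Kravitz [8] and Pebody [10] determined the possible orderings of the sizes of sums of dilates. Those results concern different quantities.

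### New results

We improve both main results of [2], and also the upper bound of [3].

**Theorem 1.** For every sufficiently large $K$ there is $A\subset\mathbb Z$ with
$$|A+A|\le K|A|\qquad\text{and}\qquad|A+2\cdot A|\ge K^{2.2938}|A|.$$
In particular, (1) is false.

**Theorem 2.** If $A$ is a subset of any abelian group and $|A+A|\le K|A|$, then
$$|A+2\cdot A|\le K^{20/7}|A|.$$

**Theorem 3.** There is $c>0$ such that for every sufficiently large $N$ there is $A\subset\mathbb Z$ with
$$|A|=N,\qquad |A-A|\ge N^2-N^{2-c},\qquad|A+A|\le N^{1.7123}.$$

Thus $2.2938\le p^*\le 20/7=2.857\ldots$. We do not determine the value of the optimal exponent in either problem. For Theorem 3, Corollary 7 gives an exact variational formula for it. The three proofs are independent of each other.

For the constructions it suffices to work in $\mathbb Z^r$. Indeed, given $A\subset\mathbb Z^r$ and a large integer $R$, the homomorphism $x\mapsto\sum_jx_jR^j$ is injective on each of $A$, $A+A$, $A-A$ and $A+2\cdot A$. It therefore preserves all four cardinalities.

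## 2. Large dilates: proof of Theorem 1

The first lemma lets us use a set $E$ with a large dilate sum without paying for $|E|$ or $|E+E|$. It combines the hypercube and interval of [2] with a fibred construction of the kind used by Lin and Li [9].

**Lemma 4.** Let $C\subseteq E\subset\mathbb Z^r$. There is $A\subset\mathbb Z$ with
$$\frac{|A+A|}{|A|}\le\frac{3|C+E|}{|C|},\qquad\frac{|A+2\cdot A|}{|A|}\ge\frac{|E+2\cdot E|}{2|C|}.$$

*Proof.* Let
$$I=\{0,1,\dots,4^n-1\},\qquad Q=\Big\{\sum_{j=0}^{n-1}a_j4^j:a_j\in\{0,1\}\Big\}\subseteq I.$$
Then $|Q|=2^n$, $|Q+Q|=3^n$ and $Q+2\cdot Q=I$. Put
$$A=(C\times I)\cup(E\times Q)\subset\mathbb Z^{r+1}.$$
We have $4^n|C|\le|A|\le4^n|C|+2^n|E|$. Since $C\subseteq E$ and $Q\subseteq I$,
$$A+A\subseteq\big((C+E)\times(I+I)\big)\cup\big((E+E)\times(Q+Q)\big).$$
Hence $|A+A|\le2\cdot4^n|C+E|+3^n|E+E|$. Finally, $A+2\cdot A\supseteq(E+2\cdot E)\times I$. Both inequalities follow on taking $n$ large. ∎

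We now choose $C$ and $E$. Dilating a $d$-dimensional box by 2 leaves gaps that $\{0,1\}^d$ fills exactly, which gains a factor $2^d$. In contrast, adding $\{0,1\}^d$ to a large undilated box barely changes its size.

Write $[m]=\{0,\dots,m-1\}$. For an integer $d\ge1$, let $M=(22/5)^d$ and $L=\lfloor M\rfloor$. In $\mathbb Z^d\times\mathbb Z$ define
$$C=[5d]^d\times\{0\},\qquad B=[17d]^d\times\{0\},\qquad U=\{0,1\}^d\times[L],$$
and let $E=B\cup U\supseteq C$. Then
$$|C+B|\le(22d)^d=M|C|,\qquad |C+U|=(5d+1)^dL\le e^{1/5}M|C|.$$
Thus $|C+E|\le3M|C|$.

On the other hand, $U+2\cdot B=[34d]^d\times[L]$, so
$$\frac{|E+2\cdot E|}{|C|}\ge L\Big(\frac{34}5\Big)^d\ge\frac12M^{p},\qquad\text{where}\quad p=1+\frac{\log(34/5)}{\log(22/5)}=2.293815\ldots.$$
Lemma 4 gives $A\subset\mathbb Z$ with
$$|A+A|\le9M|A|,\qquad|A+2\cdot A|\ge\tfrac14M^p|A|.$$

Given a large $K$, take the largest $d$ with $9M\le K$. Then $M\ge K/40$. Since $p>2.2938$, we have $\frac14(K/40)^p\ge K^{2.2938}$ for large $K$. This proves Theorem 1. ∎

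## 3. The upper bound: proof of Theorem 2

We use the following lemma of Petridis [11].

**Petridis's lemma.** If $C$ minimises $|C+A|/|C|$ among the nonempty subsets of $A$, then for every finite set $D$,
$$|C+A+D|\le\frac{|C+A|}{|C|}\,|C+D|.$$

The strategy is inspired by Hanson and Petridis [3]: either a covering argument already beats $K^3$, or its failure forces additive structure. We exploit that structure directly, through an entropy inequality.

### 3.1 Two entropy inequalities

In this section all random variables have finite support. We write $H$ for Shannon entropy and $I(\alpha;\beta)=H(\alpha)+H(\beta)-H(\alpha,\beta)\ge0$ for mutual information. We use submodularity in the following form: if $\xi$ is a function of $\alpha$ and also a function of $\beta$, then
$$H(\xi)\le H(\alpha)+H(\beta)-H(\alpha,\beta). \tag{2}$$

Part (a) of the next lemma is an entropy form of the $11/6$ sum–difference argument of Katz and Tao [6]. Part (b) is an entropy form of the fact that sums and differences have the same additive energy.

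**Lemma 5.** Let $P,Q$ be random variables in an abelian group.

(a) Whatever their joint law,
$$H(P-Q)\le4H(P)+4H(Q)+3H(P+Q)-5H(P,Q).$$

(b) If $P$ and $Q$ are independent, there is a random variable $P'$, jointly distributed with $Q$ and with the same law as $P$, such that
$$H(Q-P')+2I(P';Q)\le H(P+Q).$$

*Proof.* Put $R=P+Q$ and $J=H(P,Q)$. Let $(P',Q')$ be a conditionally independent copy of $(P,Q)$ given $R$. Then $P'+Q'=R$ and
$$H(P,Q,P',Q')=2J-H(R).$$
Define
$$\Delta_1=P-P'=Q'-Q,\qquad\Delta_2=P'-Q=P-Q'.$$
By (2),
$$H(\Delta_1)\le H(P,P')+H(Q,Q')-2J+H(R), \tag{3}$$
$$H(\Delta_2)\le H(P',Q)+H(P,Q')-2J+H(R). \tag{4}$$

For (a), each right-hand side is at most $2H(P)+2H(Q)-2J+H(R)$. Since $\Delta_1+\Delta_2=P-Q$,
$$\begin{aligned}
H(\Delta_1)+H(\Delta_2)&\ge H(P-Q)+H(\Delta_1\mid P-Q)\\
&\ge H(P-Q)+H(P'\mid P,Q)\\
&=H(P-Q)+J-H(R).
\end{aligned}$$
Combining these bounds proves (a).

For (b), we have $J=H(P)+H(Q)$. Exchanging the two copies shows that $(P',Q)$ and $(P,Q')$ have the same law, so each has entropy $J-I(P';Q)$. Now (4) is the required inequality. ∎

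### 3.2 The random variables

Let $C\subseteq A$ be as in Petridis's lemma. Since $A$ itself is a candidate in the minimisation, $|C+A|\le K|C|$. Put
$$S=C+A,\qquad h=\log|C|,\qquad k=\log K,\qquad\sigma=h+k.$$
Using Petridis's lemma with $D=A$, we have
$$\log|S|\le\sigma,\qquad\log|S+A|\le\sigma+k. \tag{5}$$
Let $z=\log|A+2\cdot A|$. As $|C|\le|A|$, it suffices to prove $7z\le7h+20k$.

Fix one representation $u+2y$, with $u,y\in A$, for each element of $A+2\cdot A$. Let $Z$ be uniform on $A+2\cdot A$, and let $Z=U+2Y$ be its fixed representation. Thus $H(Z)=z$, and **$Z$ determines both $U$ and $Y$**.

Apply Lemma 5(b) with $Q=Y$ and with $P$ uniform on $C$ and independent of $Y$. Since $P+Y\in S$, we obtain a joint law of $(X,Y)$ in which $X$ is uniform on $C$ and
$$H(Y-X)+2I(X;Y)\le\sigma.$$
Sample $X$ from its conditional law given $Y$, conditionally independently of $Z$. Define
$$T=Y-X,\qquad i=I(X;Y),\qquad\tau=\sigma-H(T).$$
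Then
$$\tau\ge2i\ge0,\qquad H(T\mid Z)=H(X\mid Z)=H(X\mid Y)=h-i. \tag{6}$$

For each $t$ in the support of $T$, put
$$B_t=A\cap(C+t),\qquad F_t=S\cap(S+t).$$
When $T=t$ we have $Y\in B_t$, so $B_t$ is nonempty. Because $C+C\subseteq S$, we have the Katz–Koester inclusion [5]
$$C+B_t\subseteq F_t. \tag{7}$$

Finally, given $(Z,X)$, choose $V$ uniformly from $F_T$. Put $W=V-T$ and $\rho=\sigma-\mathbb E\log|F_T|$. Both $V$ and $W$ take values in $S$, and
$$H(V\mid Z,X)=H(V\mid T)=\sigma-\rho. \tag{8}$$

### 3.3 Two bounds on $z$

**First bound.** When $T=t$,
$$Z=t+X+U+Y\in t+C+A+B_t.$$
By Petridis's lemma and (7), this set has at most $K|C+B_t|\le K|F_t|$ elements. Hence $H(Z\mid T)\le k+\sigma-\rho$. The identity $H(Z)=H(T)+H(Z\mid T)-H(T\mid Z)$ and (6) now give
$$z\le h+3k-\rho-\tau+i. \tag{9}$$

**Second bound.** By (8), $H(T,W)=H(T,V)=2\sigma-\tau-\rho$. Also $T+W=V$ and $H(V),H(W)\le\sigma$. Lemma 5(a) gives
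$$H(T-W)\le4(\sigma-\tau)+4\sigma+3\sigma-5(2\sigma-\tau-\rho)=\sigma+\tau+5\rho. \tag{10}$$

Since $V-W=T$ and $T+X=Y$,
$$Z=(U+V)+(T-W)+2X.$$
The triple $(U+V,\,T-W,\,X)$ therefore determines $Z$. It then determines $U$, and hence $V$. Consequently
$$H(Z,X,V)\le H(U+V)+H(T-W)+H(X).$$
By (6) and (8), the left side equals $z+(h-i)+(\sigma-\rho)$. Since $U+V\in A+S$, (5) and (10) bound the right side by $(\sigma+k)+(\sigma+\tau+5\rho)+h$. Thus
$$z\le h+2k+6\rho+\tau+i. \tag{11}$$

Add six times (9) to (11). Using $\tau\ge2i\ge0$, we get
$$7z\le7h+20k-5\tau+7i\le7h+20k.$$
This proves Theorem 2. ∎

## 4. Many differences and few sums: proof of Theorem 3

Call $\beta$ *admissible* if there is $c>0$ such that, for every large $N$, some $N$-element set $A\subset\mathbb Z$ has $|A-A|\ge N^2-N^{2-c}$ and $|A+A|\le N^\beta$.

In [12] and [2], the points of a structured set are kept independently at random, so sparsely that most differences become unique. We instead keep the points that lie in a random coset of a subgroup. This also makes differences unique, and it confines the sums to a single coset. Random linear hashing is a standard tool in information theory; see, for example, [7]. As in Behrend's construction, we also use the fact that a sphere contains no three collinear points.

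### 4.1 A transfer principle

Let $X$ be a finitely supported integer-valued random variable with rational probabilities, and let $X'$ be an independent copy. Throughout, $n$ runs over the multiples of a common denominator of these probabilities. Let $S_n\subset\mathbb Z^n$ be the set of vectors in which each integer $j$ occurs exactly $n\,\mathbb P(X=j)$ times.

**Proposition 6.** Put $h=H(X)$ and $h_-=H(X-X')$. Suppose that $h_->h$, and that $h_+$ is a real number with $|S_n+S_n|\le e^{nh_+}$ for all $n$. Then every
$$\beta>1+\frac{h_+-h}{h_--h}$$
is admissible.

*Proof.* Let $\ell=2h-h_-\ge0$. The displayed threshold equals $(h_+-\ell)/(h-\ell)$. Fix $\eta>0$ so small that
$$h-\ell-2\eta>0,\qquad\frac{h_+-\ell-2\eta}{h-\ell-2\eta}<\beta. \tag{12}$$
Below, $n$ is large and $S=S_n$. The positive constants $c_1,c_2,c_3$ depend only on $\eta$ and the law of $X$.

*Step 1: most pairs have a difference of controlled multiplicity.*

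Let $\mathbf X,\mathbf X'$ be independent vectors, each consisting of $n$ independent copies of $X$. Every $x\in S$ has $\mathbb P(\mathbf X=x)=e^{-nh}$. By Stirling's formula,
$$n^{-O(1)}\le\mathbb P(\mathbf X\in S)=|S|e^{-nh}\le1. \tag{13}$$
Let $\pi$ be the probability mass function of $X-X'$, and let $r(v)$ count the pairs $(x,y)\in S^2$ with $x-y=v$. Then
$$r(v)e^{-2nh}\le\mathbb P(\mathbf X-\mathbf X'=v)=\prod_{j=1}^n\pi(v_j).$$
So $r(v)>e^{n(\ell+\eta)}$ implies
$$\sum_{j=1}^n-\log\pi(v_j)<n(h_--\eta).$$
For $v=\mathbf X-\mathbf X'$, the summands are independent and bounded, with mean $h_-$. By Hoeffding's inequality, this event has probability at most $e^{-c_1n}$.

Conditioning on $\mathbf X,\mathbf X'\in S$ makes the pair uniform on $S^2$. By (13), it increases probabilities by at most a polynomial factor. Thus all but a proportion $e^{-c_2n}$ of the pairs $(x,y)\in S^2$ satisfy
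$$r(x-y)\le e^{n(\ell+\eta)}. \tag{14}$$

*Step 2: intersecting with a random coset.*

Choose a prime $q$ with $e^{n(\ell+2\eta)}\le q\le2e^{n(\ell+2\eta)}$. Choose $a\in\mathbb F_q^n$ and $b\in\mathbb F_q$ independently and uniformly, and put
$$A_0=\{x\in S:a\cdot x+b=0\text{ in }\mathbb F_q\},\qquad\nu=\nu_n=|S|/q.$$
By (13),
$$\log\nu_n=n(h-\ell-2\eta)+O(\log n). \tag{15}$$

All points of $S$ have the same Euclidean norm, so no three are collinear. For distinct $x,y,w\in S$, the matrix with rows $y-x$ and $w-x$ therefore has a nonzero $2\times2$ minor. This minor is bounded independently of $n$, so it is nonzero modulo $q$ for large $n$. Hence the events $\{x\in A_0\}$, for $x\in S$, are three-wise independent, each with probability $1/q$.

We need three estimates.

(i) The size $|A_0|$ has mean $\nu$ and variance at most $\nu$. Hence $\mathbb P(|A_0|<\nu/2)\le4/\nu$.

(ii) Every $s\in A_0+A_0$ lies in $S+S$ and satisfies $a\cdot s+2b=0$. As $q$ is odd,
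$$\mathbb E|A_0+A_0|\le|S+S|/q\le e^{n(h_+-\ell-2\eta)}.$$

(iii) Call an ordered pair $(x,y)$ of distinct points of $A_0$ *bad* if $x-y=x'-y'$ for another pair $(x',y')\in A_0^2$. In that case $x'\ne x$. Also $x'\ne y$, since otherwise $y$ would be the midpoint of two distinct points $x,y'$ of $S$. By three-wise independence and a union bound over $x'$, a given pair of distinct points of $S$ is a bad pair of $A_0$ with probability at most
$$q^{-2}\min\{1,\ r(x-y)/q\}.$$
By (14), the expected number of bad pairs is at most $\nu^2(e^{-c_2n}+e^{-\eta n})$.

Apply Markov's inequality with factor 4 to (ii) and (iii). Since $4/\nu+1/4+1/4<1$, there is a choice of $A_0$ with
$$|A_0|\ge\nu/2,\qquad|A_0+A_0|\le4e^{n(h_+-\ell-2\eta)}, \tag{16}$$
and with at most a proportion $e^{-c_3n}$ of its ordered pairs of distinct points bad.

*Step 3: fixing the cardinality.*

Given a large $N$, take the least $n$ with $\nu_n\ge2N$. By (15),
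$$\log N=(h-\ell-2\eta+o(1))\,n.$$
A uniformly random $N$-element subset of $A_0$ contains at most $N^2e^{-c_3n}$ bad pairs on average. Choose such a subset $A$ with no more than this many. The remaining pairs of distinct points have distinct differences, so
$$|A-A|\ge N^2-N-N^2e^{-c_3n}\ge N^2-N^{2-c}$$
for a suitable $c>0$. Finally, (12) and (16) give $|A+A|\le|A_0+A_0|\le N^\beta$ for large $N$. ∎

### 4.2 The distribution

For $u>0$ let
$$g(u)=(1+u)\log(1+u)-u\log u.$$
This is the entropy of the geometric law $\mathbb P(j)=u^j/(1+u)^{j+1}$ on $\{0,1,2,\dots\}$, which has mean $u$.

Suppose that the variable $X$ in Proposition 6 is nonnegative, with mean $\mu>0$. Then $S_n$ lies in a simplex of the kind used in [4], and every vector in $S_n+S_n$ is nonnegative with coordinate sum $2\mu n$. Each such vector has probability exactly $e^{-ng(2\mu)}$ under $n$ independent geometric variables of mean $2\mu$. We may therefore take
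$$h_+=g(2\mu). \tag{17}$$

Let $G$ be geometric with mean $3/14$, so that $\mathbb P(G=j)=\frac{14}{17}\left(\frac3{17}\right)^j$. Let $X$ equal $0$ with probability $7/8$, and otherwise have the law of $1+G$. Its mean is $\mu=17/112$. We compute with this infinitely supported variable first and truncate it afterwards.

For an independent copy $G'$ of $G$, we have $\mathbb P(G>G')=3/20$. Thus
$$\mathbb P(X>X')=\frac18\cdot\frac78+\frac1{64}\cdot\frac3{20}=\frac{143}{1280},\qquad\mathbb P(X=X')=\frac{497}{640}.$$
By memorylessness, conditionally on $X>X'$ the difference $X-X'$ has the law of $1+G$. With $f(x)=-x\log x$ and $g(3/14)=0.565856\ldots$, we obtain
$$\begin{aligned}
H(X)&=f(\tfrac78)+f(\tfrac18)+\tfrac18\,g(\tfrac3{14})=0.447502\ldots,\\
H(X-X')&=f(\tfrac{497}{640})+2f(\tfrac{143}{1280})+\tfrac{143}{640}\,g(\tfrac3{14})=0.812532\ldots,\\
g(2\mu)&=g(\tfrac{17}{56})=0.707486\ldots.
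\end{aligned}$$
Hence
$$1+\frac{g(2\mu)-H(X)}{H(X-X')-H(X)}<1+\frac{0.25999}{0.36502}<1.7123. \tag{18}$$

Let $X_m$ be $X$ conditioned on $X\le m$, and let $X_m'$ be an independent copy. The variable $X_m$ has finite support and rational probabilities. As $m\to\infty$, its mean and entropy converge to those of $X$, because the tail is geometric. The law of $X_m-X_m'$ converges pointwise to that of $X-X'$, so Fatou's lemma gives
$$\liminf_{m\to\infty}H(X_m-X_m')\ge H(X-X').$$
Therefore (18) also holds for $X_m$, with $\mu$ replaced by $\mathbb EX_m$, once $m$ is large. By Proposition 6 and (17), the exponent $1.7123$ is admissible. This proves Theorem 3. ∎

### 4.3 The transfer principle loses nothing

**Corollary 7.** The infimum of the admissible exponents equals
$$1+\inf_B\ \frac{\log|B+B|-\log|B|}{H(X_B-X_B')-\log|B|},$$
where $B$ ranges over sets of at least two integers, and $X_B,X_B'$ are independent and uniform on $B$.

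*Proof.* The denominator equals $I(X_B-X_B';X_B')$. It is positive because the support of $X_B-x$ depends on $x$.

For $X=X_B$ we have $S_n+S_n\subseteq(B+B)^n$. Proposition 6 with $h_+=\log|B+B|$ then shows that every number above the displayed value is admissible.

Conversely, let $\beta$ be admissible, and let $B$ be a corresponding $N$-element set. Since $|B-B|=(1-o(1))N^2$, there are $(1-o(1))N^2$ differences with a unique representation. Hence $H(X_B-X_B')\ge(2-o(1))\log N$, and the quotient for $B$ is at most $\beta-1+o(1)$. Let $N\to\infty$. ∎

## References

1. B. Bukh, *Sums of dilates*, Combin. Probab. Comput. 17 (2008), 627–639.
2. J. Cutler, L. Pebody and A. Sarkar, *Sums, differences and dilates*, arXiv:2402.18297.
3. B. Hanson and G. Petridis, *A question of Bukh on sums of dilates*, Discrete Analysis 2021:13.
4. F. Hennecart, G. Robert and A. Yudin, *On the number of sums and differences*, Astérisque 258 (1999), 173–178.
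5. N. H. Katz and P. Koester, *On additive doubling and energy*, SIAM J. Discrete Math. 24 (2010), 1684–1693.
6. N. H. Katz and T. Tao, *Bounds on arithmetic projections, and applications to the Kakeya conjecture*, Math. Res. Lett. 6 (1999), 625–630.
7. J. Körner and K. Marton, *How to encode the modulo-two sum of binary sources*, IEEE Trans. Inform. Theory 25 (1979), 219–221.
8. N. Kravitz, *Inequalities among higher-order difference sets, or, remarks on a construction of Ruzsa*, arXiv:2606.27087.
9. H. Lin and S. Li, *Settling the optimal exponent relating sumsets and difference sets*, arXiv:2607.27199.
10. L. Pebody, *The dilate rollercoaster*, arXiv:2611.00217.
11. G. Petridis, *New proofs of Plünnecke-type estimates for product sets in groups*, Combinatorica 32 (2012), 721–733.
12. I. Z. Ruzsa, *On the number of sums and differences*, Acta Math. Hungar. 59 (1992), 439–447.
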